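\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\setlist[enumerate,1]{label={\rm (\alph*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}\newcommand{\fk}{\mathfrak k}\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}\newcommand{\fz}{\mathfrak z}\newcommand{\fv}{\mathfrak v}
\newcommand{\fu}{\mathfrak u}\newcommand{\fl}{\mathfrak l}\newcommand{\fj}{\mathfrak j}
\newcommand{\fe}{\mathfrak e}\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\so}{\mathfrak{so}}
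\newcommand{\su}{\mathfrak{su}}\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cH}{\mathcal H}\newcommand{\cE}{\mathcal E}\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}\newcommand{\cY}{\mathcal Y}
\newcommand{\dd}{{\tt d}}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\oline}{\overline}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}

\begin{document}
\title{Euclidean realizations of unitary highest weight representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a 1-connected simple Lie group with a non-compactly causal involution and let $S\subset G$ be an Olshanski semigroup. Reflection positivity and the L\"uscher--Mack Theorem lead from unitary representations of $G$ to unitary representations of the dual group $G^c$. We ask which representations of $G^c$ are reached in this way.

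For every such $G$ and the maximal Olshanski semigroup, we give the complete answer for highest weight representations of scalar type. If $G^c$ is of tube type, the answer is the same for all Olshanski semigroups. It is often a proper subset of the Wallach set, and it depends on $G$ and not only on $G^c$.

For arbitrary highest weights and arbitrary $S$, we also characterize the representations which come from tempered representations of $G$, provided that $G$ has finite center.
\end{abstract}

\section{Introduction}

Let $(G,\tau)$ be a symmetric Lie group with Lie algebra $\g=\fh\oplus\fq$ and let $S\subset G$ be an open subsemigroup which is stable under $s^*:=\tau(s)^{-1}$. Reflection positivity connects $G$ with the 1-connected Lie group $G^c$ with Lie algebra $\g^c=\fh\oplus i\fq$ in two steps. The first step starts with a unitary representation $(U,\cE)$ of $G$, a unitary involution $\theta$ satisfying $\theta U(g)\theta=U(\tau(g))$, and a closed $U(S)$-invariant subspace $\cE_+$ on which the form $\la\cdot,\theta\,\cdot\ra$ is positive semidefinite. On the Hilbert space defined by this form, $U$ induces a contractive $*$-representation $\widehat U$ of $S$. The second step continues a $*$-representation $\pi$ of $S$ analytically to a unitary representation $\pi^c$ of $G^c$. If $\widehat U\cong\pi$, then $U$ is called a \emph{euclidean realization} of $\pi$ and of $\pi^c$ (cf.\ \cite{NO18}).

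The second step is the subject of the L\"uscher--Mack Theorem \cite{LM75} and its generalizations \cite{MN12,MNO15,Oe18}. Much less is known about the range of the whole construction: \emph{which representations of $G^c$ have a euclidean realization?} For $(G,S)=(\R,\R_{>0})$, all representations of positive energy have one, by the dilation theory of hermitian contraction semigroups \cite{NO15}.

For a simple Lie group and an Olshanski semigroup $S=H\exp(C)$, the irreducible candidates are unitary highest weight representations. Those of scalar type, $\pi_\lambda$, are parametrized by the Wallach set $\cW\subset[0,\infty)$. Schrader \cite{Sch86} obtained the first realizations from the complementary series of $\SL_{2n}(\C)$. Jorgensen and \'Olafsson \cite{JO98,JO00} extended his construction to other groups and identified the resulting representations; for the conformal group, see also \cite{NO14}. This method covers a bounded range of $\lambda$, and it is not available if $G^c$ is not of tube type, because the degenerate complementary series is then empty \cite{MS14}. M\"ollers, \'Olafsson and {\O}rsted \cite{MOO17} obtain every $\pi_\lambda$ from a degenerate principal series representation of $G$, but this representation is in general not unitary. For the spaces of Cayley type, realizations come from standard subspaces \cite{Ne21}.

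In this article we solve the problem for all representations of scalar type of all simple groups, for the maximal cone $C$ and, in the tube case, for every cone (Theorem \ref{thm:main}). Let $\lambda_0$ be half the genus of the bounded symmetric domain of $G^c$. Every $\pi_\lambda$ with $\lambda\ge\lambda_0$ has a euclidean realization. Below $\lambda_0$, the answer depends on the real form. For instance,
\begin{itemize}
\item for $\g=\fsl_{p+q}(\R)$ and $\g^c=\su(p,q)$, all of $\cW$ is realized if $p=q$, but only $\{0\}\cup[\frac{p+q}2,\infty)$ if $p\neq q$;
\item for $\g=\so(p+1,q+1)$ with $p,q\ge2$, the minimal representation of $\so(2,p+q)$ is realized if and only if $p+q$ is even;
\item a non-trivial holomorphic representation of scalar type of a complex Olshanski semigroup is realized if and only if it comes from the holomorphic discrete series.
\end{itemize}
Our second result concerns an arbitrary highest weight $\Lambda$ and an arbitrary cone. If $G$ has finite center, then $\pi$ has a tempered euclidean realization if and only if $\Lambda+\rho\le0$ on the intersection of $C$ with a Cartan subspace (Theorem \ref{thm:tempered}). We do not settle the non-scalar highest weights which violate this inequality, nor the range $\lambda<\lambda_0$ for non-maximal cones outside the tube case.

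The article is organized as follows. Section \ref{sec:prelim} fixes the setting. In Section \ref{sec:crit}, we show that a realization exists if and only if one non-zero matrix coefficient of $\pi$ extends to a matrix coefficient of a unitary representation of $G$. Section \ref{sec:constr} constructs such extensions, by averaging induced representations and by taking asymptotic coefficients of small representations. In Section \ref{sec:obstr}, we derive obstructions from Heisenberg subgroups of $G$. That such subgroups force matrix coefficients to decay is an idea of Howe \cite{Ho82}, and the factorization we use is known as the Fourier--Jacobi functor (cf.\ \cite{We03}). The point here is that the part of $U$ with degenerate central characters can be removed by a differential operator which does not annihilate $\pi$. Section \ref{sec:class} contains the classification and Section \ref{sec:ex} some examples.

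\subsection*{Notation and conventions}

Scalar products are linear in the second argument, and representations are strongly continuous. We put $\pi^{u,w}(s):=\la u,\pi(s)w\ra$ and $\pi(f):=\int f(s)\pi(s)\,ds$. The enveloping algebra of $\g_\C$ is $\cU(\g_\C)$. For a smooth vector $v$ of a unitary representation, $\|v\|_k$ is the Sobolev norm of order $k$ with respect to a fixed basis of the Lie algebra.

\section{Highest weight representations of Olshanski semigroups}\label{sec:prelim}

\subsection{The semigroups}

Our reference for this subsection is \cite{HO97}. Let $\g=\fk\oplus\fp$ be a real simple Lie algebra with Cartan involution $\vartheta$, and let $0\ne X_0\in\fp$ be such that $\ad X_0$ defines a 3-grading $\g=\g_{-1}\oplus\g_0\oplus\g_1$. We write $V:=\g_1$. The involutions $\tau=\vartheta e^{\pi i\ad X_0}$ are precisely those of the irreducible non-compactly causal symmetric spaces. Let $G$ be 1-connected, and let $H$ and $P$ be the integral subgroups with Lie algebras $\fh$ and $\g_0+V$. Then $K_0:=H\cap P$ is compact and connected, with Lie algebra $\g_0\cap\fk$.

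Let $\fa\subset\fp$ be maximal abelian with $X_0\in\fa$, so that $\fa\subset\fq$. We choose positive restricted roots such that the sum $\fn$ of their root spaces contains $V$, and we define $A$, $N$ and $\rho$ as usual. Then $P=K_0AN$. The set
\[C_{\max}:=\Ad(H)\{X\in\fa:\ad X|_V>0\}\]
is an open convex cone in $\fq$. Throughout, $C$ is an open convex $\Ad(H)$-invariant cone with $X_0\in C\subset C_{\max}$, and $S:=H\exp(C)$. This is an open $*$-subsemigroup of $G$ and an ideal in its closure.

\begin{thm}[{\cite[Ch.~5]{HO97}, \cite{Ne94}}]\label{thm:geom}
\begin{enumerate}
\item The product map $H\times A\times N\to G$ is an open embedding, and $S\subset H\exp(\oline C\cap\fa)N$.
\item We have $HP=\exp(\Omega)P$ for a bounded open convex $0$-neighborhood $\Omega\subset\g_{-1}$, and $H/K_0\cong HP/P\cong\Omega$.
\end{enumerate}
\end{thm}

For $C=C_{\max}$, the semigroup $S$ is, up to coverings and components, the interior of the compression semigroup of $\Omega$.

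\subsection{Their representations}

From now on, $(\pi,\cH)$ is a non-zero irreducible contractive $*$-representation of $S$. Its analytic continuation $\pi^c$ is a unitary highest weight representation of $G^c$. The restriction of $\pi^c$ to $\fh$ integrates to a representation of $H$, also denoted $\pi^c$, and the selfadjoint operators $T_y:=-i\partial\pi^c(iy)$ are $\le0$ for $y\in\oline C$. Conversely, every irreducible unitary highest weight representation with these two properties defines such a $\pi$ by $\pi(h\exp y)=\pi^c(h)e^{T_y}$ (cf.\ \cite[Ch.~X, XI]{Ne00}, \cite{JO98,MN12}).

Let $\dd\pi$ be the representation of $\cU(\g_\C)$ on the smooth vectors $\cH^\infty$ of $\pi^c$. For $y\in\oline C$, $s\in S$, $f\in C_c^\infty(S)$ and $D\in\cU(\g_\C)$, we have by \cite[Sec.~3]{Oe18}
\begin{equation}\label{eq:cont}
\pi(\exp(y)s)=e^{T_y}\pi(s),\qquad \pi(f)\cH\subset\cH^\infty,\qquad \dd\pi(D)\pi(f)=\pi(D*f).
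\end{equation}
The formal adjoint of $\dd\pi(D)$ is $\dd\pi(D^\dagger)$, where $\dagger$ is the antilinear antiautomorphism with $x^\dagger=-\tau(x)$ for $x\in\g$. We fix a unit vector $v_0\in\cH^\infty$ of highest $\fa$-weight $\Lambda\in\fa^*$, so that $\dd\pi(\fn)v_0=0$. For dominant $X\in\fa$, the maximum of the spectrum of $T_X$ is $\Lambda(X)$.

\begin{lem}\label{lem:han}
If $s=han\in S$ with $h\in H$, $a\in A$, $n\in N$, then $\pi(s)v_0=a^\Lambda\pi^c(h)v_0$.
\end{lem}
\begin{proof}
Define $\Psi(han):=a^\Lambda\pi^c(h)v_0$ on $HAN$. For $x\in\g$, we decompose $\Ad(h)^{-1}x$ according to $\g=\fh\oplus\fa\oplus\fn$ and obtain
\begin{equation}\label{eq:psi}
\tfrac d{dt}\big|_{t=0}\Psi(\exp(tx)g)=\dd\pi(x)\Psi(g)\quad\text{for } g=han.
\end{equation}
For $y\in C$, the curve $\gamma(t)=\Psi(\exp ty)$, $t\ge0$, therefore solves $\gamma'=T_y\gamma$, $\gamma(0)=v_0$. Hence $\Psi(\exp y)=e^{T_y}v_0$, and the claim follows from $\Psi(hg)=\pi^c(h)\Psi(g)$.
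\end{proof}

\subsection{Representations of scalar type}

If $\g$ is complex, then $\fh$ is simple hermitian and $\g^c\cong\fh\oplus\fh$. Otherwise $\g^c$ is simple hermitian, and the possibilities are the following, where $n\geq 3$.
\begin{center}\small
\begin{tabular}{c|l|l}
Row&$\g$&$\g^c$\\\hline
1&$\su(r,r),\ \fsp_{2r}(\R),\ \so^*(4r),\ \so(2,n),\ \fe_{7(-25)}$&$\g$\\
2&$\fsl_{2r}(\R),\ \so(2r,2r),\ \fe_{7(7)}\quad(r\ge3)$&$\su(r,r),\ \so^*(4r),\ \fe_{7(-25)}$\\
3&$\so(p+1,q+1)\quad(p,q\ge2)$&$\so(2,p+q)$\\
4&$\fsl_{2p}(\HH),\ \fsp(p,p),\ \so(1,n+1)$&$\su(2p,2p),\ \fsp_{4p}(\R),\ \so(2,n)$\\
5&$\fsl_{p+q}(\R)\quad(p<q)$&$\su(p,q)$\\
6&$\fsl_{p+q}(\HH)\quad(p<q),\quad\fe_{6(-26)}$&$\su(2p,2q),\ \fe_{6(-14)}$\\
7&$\so(2r+1,2r+1)\quad(r\ge2),\quad\fe_{6(6)}$&$\so^*(4r+2),\ \fe_{6(-14)}$
\end{tabular}
\end{center}
Row 1 is called \emph{Cayley type}, and it is the only case where $G$ has infinite center. Rows 4 and 6 are called \emph{non-split}. Let $r,d,b$ be the rank and the characteristic multiplicities of $\g^c$, or of $\fh$ if $\g$ is complex. The triple $(r,d,b)$ is $(p,2,q-p)$ for $\su(p,q)$, $(r,1,0)$ for $\fsp_{2r}(\R)$, $(r,4,0)$ for $\so^*(4r)$, $(r,4,2)$ for $\so^*(4r+2)$, $(2,n-2,0)$ for $\so(2,n)$, $(2,6,4)$ for $\fe_{6(-14)}$, and $(3,8,0)$ for $\fe_{7(-25)}$. The \emph{tube case} is $b=0$. We put
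\[\lambda_0:=1+\tfrac12\big((r-1)d+b\big),\qquad \cW:=\{0,\tfrac d2,\dots,(r-1)\tfrac d2\}\cup\big((r-1)\tfrac d2,\infty\big).\]
For $\lambda\in\cW$, let $k(\lambda):=k$ if $\lambda=kd/2$ with $k<r$, and $k(\lambda):=r$ otherwise.

We say that $\pi$ is of \emph{scalar type} if $\g_0+V$ preserves $\C v_0$. Its action on this line then integrates to a character $\chi$ of $P$, which determines $\pi$. Let $\delta(g):=\det_\R(\Ad(g)|_V)$ for $g\in P$. By Wallach's theorem (cf.\ \cite{FK90}), these representations are the following.
\begin{itemize}
\item If $\g$ is not complex, they are the $\pi_\lambda$, $\lambda\in\cW$, with $\chi=\delta^{-\lambda/(2\lambda_0)}$. We put $\ell:=\lambda$ and $\epsilon:=1$.
\item If $\g$ is complex, they are the $\pi_{\lambda,\mu}$ with $\lambda,\mu\in\cW$ and $\lambda-\mu\in\Z$. Here $\chi=\delta_\C^{-\lambda/(2\lambda_0)}\,\oline{\delta_\C}^{\,-\mu/(2\lambda_0)}$, where $\delta_\C$ is the complex determinant on $V$. We put $\ell:=(\lambda+\mu)/2$, $\epsilon:=2$, and $\pi_\lambda:=\pi_{\lambda,\lambda}$.
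\end{itemize}
In both cases $|\chi|=\delta^{-\ell/(2\lambda_0)}$, and $\pi$ is defined for $C=C_{\max}$. By \eqref{eq:psi}, the function $\la v_0,\Psi(\cdot)\ra$ on $\exp(\Omega)P$ is locally left invariant under $\exp(\g_{-1})$. Thus
\begin{equation}\label{eq:phi}
\varphi_\chi(s):=\pi^{v_0,v_0}(s)=\chi(g)\quad\text{for } s=\exp(z)g\in S,\ z\in\Omega,\ g\in P.
\end{equation}

The space $V_\C$ is a complex Jordan triple. It is simple of rank $r$, or, for complex $\g$, the product of the simple triple $V$ and its conjugate. The \emph{rank} of an element of $V$ or $V^*$ is its rank in this simple complex triple. We regard the elements of the symmetric algebra $S(V_\C)\subset\cU(\g_\C)$ as polynomials on $V_\C^*$.

\begin{thm}[\cite{FK90}]\label{thm:FK}
Let $\Delta\in S(V_\C)$. If $\g$ is not complex, then $\dd\pi_\lambda(\Delta^\dagger)v_0=0$ if and only if $\Delta$ vanishes on all elements of $V_\C^*$ of rank $\le k(\lambda)$. For $\pi_{\lambda,\mu}$, the same holds with the pairs whose components have ranks $\le k(\lambda)$ and $\le k(\mu)$.
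\end{thm}

\section{Euclidean realizations and matrix coefficients}\label{sec:crit}

Let $\cC$ be the class of all unitary representations of $G$ or the class of the tempered ones. We put $\|f\|_\cC:=\sup_{U\in\cC}\|U(f)\|$ and write $B_\cC$ for the space of matrix coefficients of representations in $\cC$. By \cite{Ey64}, $B_\cC$ is the dual space of $(C_c^\infty(G),\|\cdot\|_\cC)$. The implication (b) $\Rightarrow$ (c) below is a version of the spectral radius argument which is customary in reflection positivity (cf.\ \cite[Lem.~3.1]{JO98}).

\begin{prop}\label{prop:crit}
The following are equivalent:
\begin{enumerate}
\item $\pi$ has a euclidean realization in $\cC$.
\item $\pi^{u,w}\in B_\cC|_S$ for some non-zero $u,w\in\cH$.
\item $\|\pi(f)\|\le\|f\|_\cC$ for all $f\in C_c^\infty(S)$.
\item $\pi^{u,w}\in B_\cC|_S$ for all $u,w\in\cH$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) $\Rightarrow$ (b): If $\widehat\zeta$ is the class of $\zeta\in\cE_+$, then $\la\widehat\zeta,\widehat U(s)\widehat\zeta\ra=\la\theta\zeta,U(s)\zeta\ra$.

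(b) $\Rightarrow$ (c): On the convolution algebra $\cA:=C_c^\infty(S)$, the involution $f^\sharp(s):=\oline{f(s^*)}$ satisfies $\pi(f^\sharp)=\pi(f)^*$. It preserves $\|\cdot\|_\cC$ because $\cC$ is stable under $\tau$. Let $f=f^\sharp$ and $R:=\|f\|_\cC$, and let $E$ be the spectral measure of $\pi(f)$. For $u'\in\pi(\cA)u$ and $w'\in\pi(\cA)w$, (b) gives $\la u',\pi(f)^nw'\ra=O(R^n)$. So the Cauchy transform of the measure $\la u',E(\cdot)w'\ra$ extends holomorphically to $\{|z|>R\}$, and this measure is supported in $[-R,R]$. As $\pi$ is irreducible, $\pi(\cA)u$ and $\pi(\cA)w$ are dense. Hence $\|\pi(f)\|\le R$. For general $f$, we apply this to $f^\sharp*f$.

(c) $\Rightarrow$ (d): Extend the functional $f\mapsto\int f\pi^{u,w}$ by the Hahn--Banach Theorem.

(d) $\Rightarrow$ (a): Let $w\neq0$, and let $\varphi(g)=\la\eta_1,U_0(g)\eta_2\ra$ be an extension of $\pi^{w,w}$ with $U_0\in\cC$. Put $U:=U_0\oplus(U_0\circ\tau)$, let $\theta$ exchange the two summands, and put $\zeta:=(\eta_2,\eta_1)$. Then $\la\zeta,\theta U(g)\zeta\ra=\varphi(g)+\oline{\varphi(g^*)}$, so that
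\[\la U(s)\zeta,\theta U(t)\zeta\ra=\la\zeta,\theta U(s^*t)\zeta\ra=2\la\pi(s)w,\pi(t)w\ra\quad\text{for } s,t\in S.\]
With the closed span of $U(S)\zeta$ as $\cE_+$, we obtain $\widehat U\cong\pi$.
\end{proof}

\begin{cor}\label{cor:closed}
The set of those $\lambda\in\cW$ for which $\pi_\lambda$ has a euclidean realization is closed and stable under addition.
\end{cor}
\begin{proof}
By \eqref{eq:phi}, $\varphi_{\chi\chi'}=\varphi_\chi\varphi_{\chi'}$, and products of matrix coefficients are matrix coefficients. Further, the inequality $|\int f\varphi_\chi|\le\|f\|_\cC$ is preserved under limits in $\lambda$, and it implies $\varphi_\chi\in B_\cC|_S$.
\end{proof}

All our necessary conditions will come from the following lemma.

\begin{lem}\label{lem:test}
Suppose that $\pi^{v_0,v_0}$ is the restriction of a matrix coefficient of $U$. Let $X\in\oline C$ satisfy $T_X\le-\kappa$ and $T_Xv_0=-\kappa v_0$, and let $D\in\cU(\g_\C)$ satisfy $\dd\pi(D^\dagger)v_0\ne0$. If
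\[\la v,U(\exp tX)\,\dd U(D)w\ra=O(e^{-\beta t})\quad(t\to\infty)\]
for all smooth vectors $v,w$ of $U$, then $\kappa\ge\beta$.
\end{lem}
\begin{proof}
Write $\pi^{v_0,v_0}(s)=\la\eta_1,U(s)\eta_2\ra$. For $f_1,f_2\in C_c^\infty(S)$, the vectors $v=U(f_1)^*\eta_1$ and $w=U(f_2)\eta_2$ are smooth. The function $f_1*\delta_{\exp tX}*D*f_2$ is supported in $S$, so that \eqref{eq:cont} gives
\[\la v,U(\exp tX)\,\dd U(D)w\ra=\la\pi(f_1)^*v_0,e^{tT_X}\dd\pi(D)\pi(f_2)v_0\ra.\]
For $t\to\infty$, the operators $e^{t(T_X+\kappa)}$ converge strongly to the projection $E$ onto $\ker(T_X+\kappa)$. Suppose that $\kappa<\beta$. Since the vectors $\pi(f_1)^*v_0$ are dense, we get $E\,\dd\pi(D)\pi(f_2)v_0=0$. As $Ev_0=v_0$, the vector $\dd\pi(D^\dagger)v_0$ is orthogonal to all $\pi(f_2)v_0$, which is a contradiction.
\end{proof}

\section{Construction of euclidean realizations}\label{sec:constr}

\subsection{Averages of induced representations}

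The dilation of a hermitian contraction semigroup rests on the formula
\begin{equation}\label{eq:cauchy}
\int_\R x^{-iy}\,d\nu(y)=x\quad\text{for } 0<x\le1,\qquad d\nu(y)=\frac{dy}{\pi(1+y^2)}
\end{equation}
(cf.\ \cite{NO15}). We apply it to the cocycle of an induced representation.

\begin{prop}\label{prop:ind}
Let $Q$ be a closed connected subgroup with $AN\subset Q\subset P$ whose Lie algebra preserves $\C v_0$. Let $\delta_Q:=\det\Ad_Q$ and define $\rho_Q\in\fa^*$ by $\delta_Q(a)=a^{2\rho_Q}$. If $\Lambda+\rho_Q\le0$ on $C\cap\fa$, then $\pi$ has a euclidean realization. For $Q=AN$, it can be chosen to be tempered.
\end{prop}
\begin{proof}
We have $Q=(Q\cap K_0)AN$, so the action on $\C v_0$ integrates to a character $\chi$ of $Q$. Put $\psi:=|\chi|\delta_Q^{1/2}$. For $y\in\R$, let $U_y$ be the representation of $G$ which is unitarily induced from $\sigma_y:=\chi|\chi|^{-1}\psi^{-iy}$. It acts by left translations on functions with $F(gq)=\delta_Q(q)^{-1/2}\oline{\sigma_y(q)}F(g)$. For functions vanishing outside of the open set $HQ$, the scalar product is given by integration over $H$.

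Let $s_0:=\exp X_0$. If $h'an\in s_0S$, then, by Theorem \ref{thm:geom}, $h'K_0$ lies in the compact subset $e^{-1}\oline\Omega$ of $\Omega\cong H/K_0$. Choose a right $K_0$-invariant function $c\ge0$ in $C_c(H)$ which equals $1$ on all these $h'$, and put
\[f(h):=c(h)\oline{\la v_0,\pi^c(h)v_0\ra},\qquad w:=\int_Hf(h)\pi^c(h)v_0\,dh.\]
Then $\la v_0,w\ra>0$. The function $f$ extends to a vector $f_y$ in the space of $U_y$ which vanishes outside of $HQ$ and whose norm does not depend on $y$.

Let $s\in s_0S$ and $h\in H$, and write $sh=h'an$. By Theorem \ref{thm:geom}(a) and our assumption, $\psi(a)=a^{\Lambda+\rho_Q}\le1$. Thus \eqref{eq:cauchy} and Lemma \ref{lem:han} yield
\[\int_\R\oline{f_y(sh)}\,d\nu(y)=a^{-\rho_Q}\psi(a)\la v_0,\pi^c(h')v_0\ra=\la v_0,\pi(sh)v_0\ra.\]
It follows that
\[\int_\R\la f_y,U_y(s)f_y\ra\,d\nu(y)=\int_\R\int_H\oline{f_y(sh)}f(h)\,dh\,d\nu(y)=\la v_0,\pi(s)w\ra.\]
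Since $\pi(s_0)v_0=e^{\Lambda(X_0)}v_0$, we conclude that $\pi^{v_0,w}$ is the restriction to $S$ of a matrix coefficient of $\int^\oplus U_y\,d\nu(y)$. This representation is tempered if $Q$ is the amenable group $AN$. Now Proposition \ref{prop:crit} applies.
\end{proof}

\begin{cor}\label{cor:large}
A representation of scalar type with $\ell\ge\lambda_0$ has a euclidean realization.
\end{cor}
\begin{proof}
For $Q=P$, we have $(\Lambda+\rho_Q)(X)=\frac12(1-\ell/\lambda_0)\tr(\ad X|_V)$.
\end{proof}

\begin{thm}[Tempered realizations]\label{thm:tempered}
Suppose that $\g$ is not of Cayley type. An irreducible contractive $*$-representation of $H\exp(C)$ with highest weight $\Lambda$ has a tempered euclidean realization if and only if $\Lambda+\rho\le0$ on $C\cap\fa$.
\end{thm}
\begin{proof}
Sufficiency is the case $Q=AN$ of Proposition \ref{prop:ind}. Conversely, by Proposition \ref{prop:crit}, $\pi^{v_0,v_0}$ extends to a matrix coefficient of a tempered representation. For dominant $X\in C\cap\fa$, Theorem \ref{thm:CHH} shows that Lemma \ref{lem:test} applies with $D=1$, $\kappa=-\Lambda(X)$ and every $\beta<\rho(X)$. Hence $(\Lambda+\rho)(X)\le0$. An arbitrary $X\in C\cap\fa$ is conjugate under the Weyl group of $(\g_0,\fa)$ to a dominant $X'\in C\cap\fa$. As $\Lambda+\rho$ is dominant for this Weyl group, $(\Lambda+\rho)(X)\le(\Lambda+\rho)(X')\le0$.
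\end{proof}

\subsection{Small representations}

For the character $\chi$ of $\pi_\lambda$, which is positive, let
\[I(\lambda):=\{F\in C^\infty(G):F(gq)=\chi(q)F(g)\text{ for } g\in G,\ q\in P\}.\]
This is a finite sum of degenerate principal series representations. It contains the constants for $\lambda=0$, and $\lambda_0$ lies on the unitary axis. The construction in \cite{JO98} uses the Knapp--Stein form on $I(\lambda)$. At singular parameters, the kernel of this form can be supported on the complement of the open Bruhat cell, and then it leads to the zero space. We therefore use an asymptotic coefficient instead.

\begin{prop}\label{prop:small}
Suppose that $\g$ is not of Cayley type and that $\lambda\in\cW$. If the Harish-Chandra module of $I(\lambda)$ has an irreducible unitarizable submodule $W$, then $\pi_\lambda$ has a euclidean realization.
\end{prop}
\begin{proof}
Let $(U,\cE)$ be the unitary representation with Harish-Chandra module $W$. By the Casselman--Wallach Theorem \cite[Ch.~11]{Wa92}, the inclusion extends to a continuous intertwiner $\cE^\infty\to I(\lambda)$. Evaluation in the identity thus defines a non-zero distribution vector $\eta$ with $U(q)\eta=\chi(q)\eta$ for $q\in P$. Choose $w\in W$ with $\la w,\eta\ra=1$. Put $a_t:=\exp(tX_0)$, define $\kappa$ by $\chi(a_t)=e^{-\kappa t}$, and let $m_u(t):=\la w,U(a_t)u\ra$ for $u\in\cE^\infty$.

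Fix an integer $j>\kappa$. By the Casselman--Osborne Lemma (cf.\ \cite[4.3]{Wa88}), $X_0$ acts locally finitely on $W/V^jW$. So there is a non-zero polynomial $R$ with $R(X_0)w\in V^jW$. Since $\dd U(x)U(a_t)=e^{-t}U(a_t)\dd U(x)$ for $x\in V$, we obtain
\[\big|\oline R(-\tfrac d{dt})m_u(t)\big|\le c\,e^{-jt}\|u\|_j\quad\text{for } t\ge0.\]
By variation of constants, $m_u$ is the sum of a remainder $o(e^{-\kappa t})$ and an exponential polynomial whose coefficients are continuous linear functionals of $u\in\cE^\infty$. Let $\Phi(u)$ be the coefficient of $e^{-\kappa t}$. Whenever $e^{\kappa t}m_u(t)$ converges for $t\to\infty$, its limit is $\Phi(u)$.

For $s=\exp(z)q\in S$, \eqref{eq:phi} gives $e^{\kappa t}U(a_ts)\eta=\varphi_\chi(s)U(\exp(e^{-t}z))\eta$. Hence
\[\Phi(U(f)\eta)=\int_Sf(s)\varphi_\chi(s)\,ds=\la v_0,\pi_\lambda(f)v_0\ra\quad\text{for } f\in C_c^\infty(S).\]
Choose $f_1,f_2\in C_c^\infty(S)$ with $\pi_\lambda(f_1)^*v_0\ne0\ne\pi_\lambda(f_2)v_0$. The functional $\Phi\circ U(f_1)$ is continuous on $\cE$, so that it is given by a vector $\eta_1\in\cE$. For $s\in S$, we get
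\[\la\eta_1,U(s)U(f_2)\eta\ra=\la\pi_\lambda(f_1)^*v_0,\pi_\lambda(s)\pi_\lambda(f_2)v_0\ra,\]
and the claim follows from Proposition \ref{prop:crit}.
\end{proof}

We need the following known results on complementary series and small representations. In terms of the usual normalized induction parameter, $I(\lambda)$ corresponds to $(\lambda/\lambda_0-1)\rho_P$.

\begin{thm}\label{thm:known}
The Harish-Chandra module of $I(\lambda)$ has an irreducible unitarizable submodule in the following cases.
\begin{enumerate}
\item {\rm\cite{Sa95,Zh95}} $\g$ is in row $2$ or $4$, or complex with $b=0$, and $(r-1)d/2<\lambda<\lambda_0$.
\item {\rm\cite{Sa95,Zh95}} $\lambda=d/2$, where $\g$ is in row $2$, or complex with $b=0$ and $r\ge2$; and $\lambda=d$, where $\g$ is in row $4$ and $r\ge4$.
\item {\rm\cite{MS14}} $\lambda=d/2$, where $\g$ is in row $7$ or the complexification of an algebra in row $7$.
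\item {\rm\cite{HT93}} $\g$ is in row $3$, and $\lambda_0-1<\lambda<\lambda_0$ if $p+q$ is even, or $\lambda_0-\frac12<\lambda<\lambda_0$ if $p+q$ is odd.
\end{enumerate}
\end{thm}

The Cayley case is essentially contained in \cite{Ne21}. We include the short argument.

\begin{prop}\label{prop:cayley}
If $\g$ is of Cayley type, then every $\pi$ has a euclidean realization.
\end{prop}
\begin{proof}
There is a central element $z\in\fh$ with $\fq=\fq_+\oplus\fq_-$ and $\ad z=\pm1$ on $\fq_\pm$. The invariance of $C$ under $e^{\R\ad z}$ gives $\oline C=(\oline C\cap\fq_+)\oplus(\oline C\cap\fq_-)$. The isomorphism $e^{\frac{\pi i}2\ad z}:\g\to\g^c$ turns $\pi^c$ into a unitary representation $U$ of $G$ with $U|_H=\pi^c|_H$ and $U(\exp y_\pm)=e^{\pm iT_{y_\pm}}$ for $y_\pm\in\fq_\pm$. Write $\pi^c(\exp tz)=e^{itZ}$. For $h\in H$ and $y_++y_-\in C$, the function
\[F_n(t):=\pi^c(h)\big(\exp(e^{t}T_{y_+}/n)\exp(e^{-t}T_{y_-}/n)\big)^n\]
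is strongly continuous on the strip $0\le\operatorname{Im}t\le\pi/2$ and holomorphic in its interior. For real $t$, it equals $e^{itZ}F_n(0)e^{-itZ}$. For $w\ne0$ with compact $Z$-spectrum, we therefore get $\la w,F_n(\pi i/2)w\ra=\la e^{-\pi Z/2}w,F_n(0)e^{\pi Z/2}w\ra$. Put $s:=h\exp(y_++y_-)$. By the Trotter formula, $F_n(0)\to\pi(s)$ and $F_n(\pi i/2)\to U(s)$ strongly. So condition (b) of Proposition \ref{prop:crit} holds.
\end{proof}

\section{Obstructions}\label{sec:obstr}

\subsection{Heisenberg subgroups}\label{sec:heis}

We use the Peirce theory of Jordan triples (cf.\ \cite{Lo77}). An element $e\in V$ is a \emph{tripotent} if $H_e:=-[e,\vartheta e]$ satisfies $[H_e,e]=2e$. Then $H_e\in\g_0\cap\fp$, and $\ad H_e$ has eigenvalues in $\{0,1,2\}$ on $V$. Tripotents of all ranks $0,\dots,r$ exist, except in the non-split case. In that case $r$ and the ranks of all elements of $V$ and $V^*$ are even, and tripotents of all even ranks $\le r$ exist.

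Fix a tripotent $e$ of rank $j$ and define
\[X:=2X_0-H_e,\qquad a_t:=\exp(tX),\qquad \fz:=\{x\in V:[H_e,x]=2x\},\]
\[\fv_+:=\{x\in V:[H_e,x]=x\},\qquad\fv_-:=\{x\in\g_0:[H_e,x]=x\}.\]

\begin{lem}\label{lem:peirce}
\begin{enumerate}
\item $\fu:=\fz\oplus\fv_+\oplus\fv_-$ is a subalgebra in which $\fz$ is central, $\fv_\pm$ are abelian, and $[\fv_+,\fv_-]\subset\fz$. The operator $\ad X$ is $0$ on $\fz$ and $\pm1$ on $\fv_\pm$.
\item Both $\fv_\pm$ have real dimension $m:=\epsilon j((r-j)d+b)$. If $\xi\in\fz^*$ has rank $j$, then the pairing $\xi([\cdot,\cdot])$ of $\fv_+$ and $\fv_-$ is non-degenerate.
\item $X\in\oline{C_{\max}}$. If $b=0$, then $X\in\oline C$ for every $C$.
\item If $\pi$ is of scalar type, then $T_X\le-\kappa$ and $T_Xv_0=-\kappa v_0$, where $\kappa:=\epsilon\ell\big(r-j+\frac{rb}{2\lambda_0}\big)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Since $(\ad\vartheta e)^2\g_0=0$, the representation theory of $\fsl_2$ shows that $\ad H_e$ has no eigenvalue $\ge2$ on $\g_0$. So $\fz$ and $\fv_+\oplus\fv_-$ are the full eigenspaces of $\ad H_e$ for the eigenvalues $2$ and $1$. The claims follow from the gradings by $H_e$ and $X_0$.

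(b) The value of $\dim\fv_+$ is read off from the Peirce decomposition. Identify $\fz^*$ with $\vartheta\fz$ by the Killing form. The map $\ad\vartheta e$ is a bijection from the $1$-eigenspace of $\ad H_e$ onto the $(-1)$-eigenspace. So the pairing is non-degenerate for $\xi=\vartheta e$. The same follows for all $\xi$ of rank $j$, because the invertible elements of $\vartheta\fz_\C$ form one orbit of the complex centralizer of $X_0$ and $H_e$.

(c) We have $X\in\g_0\cap\fp=\Ad(K_0)\fa$ and $\ad X|_V\ge0$, which gives the first claim. If $b=0$, then $X=H_c$ for a tripotent $c$ of rank $r-j$ orthogonal to $e$. For $y:=c-\vartheta c\in\fh$, the cone $C$ contains $\cosh(t\ad y)X_0=X_0+\frac12(\cosh 2t-1)H_c$. Now divide by $\cosh 2t$ and let $t\to\infty$.

(d) The space $\dd\pi(S(\g_{-1,\C}))v_0$ is dense and $\ad X\le0$ on $\g_{-1}$. Hence $T_X\le-\kappa$ for $\kappa=\frac\ell{2\lambda_0}\tr(\ad X|_V)$. Finally, $2\dim V=\epsilon r(2\lambda_0+b)$ and $\tr(\ad H_e|_V)=2\epsilon j\lambda_0$.
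\end{proof}

Let $M(\xi)$ be the determinant of the pairing in (b) with respect to fixed bases, with $M=1$ if $m=0$. We call $\xi\in\fz^*$ \emph{regular} if $M(\xi)\ne0$ and \emph{singular} otherwise. Let $\fl\subset\g$ be a subalgebra which contains $X$ and centralizes $H_e$ and $\fz$. Let $L$ be the 1-connected group with Lie algebra $\fl$, and let $J:=\exp(\fu)\rtimes L$, with Lie algebra $\fj$. Then $\exp(\fz)$ is central in $J$. We put $\cR:=\cU(\fj_\C)[M^{-1}]$.

Let $U$ be a unitary representation of $G$ on a separable space. Its pullback to $J$ decomposes over the characters of $\exp(\fz)$ as $\int^\oplus_{\fz^*}U_\xi$. We normalize the identification of $S(\fz_\C)$ with polynomials so that $\Delta$ acts in $U_\xi$ by $\Delta(\xi)$. The components $v_\xi$ of a smooth vector $v$ are almost all smooth, and $\cU(\fj_\C)$ acts componentwise \cite{Pe75}.

For regular $\xi$, the Stone--von Neumann Theorem gives $U_\xi=\omega_\xi\otimes U'_\xi$, where $\omega_\xi$ is the Schr\"odinger--Weil representation of $J$ on $L^2(\R^m)$ and $U_\xi'$ is a unitary representation of $L$ (cf.\ \cite[Ch.~4]{Fo89}). We view the smooth vectors as vector-valued Schwartz functions on $\R^m$. The fixed basis $y_1,\dots,y_m$ of $\fv_-$ acts by the operators $ix_1,\dots,ix_m$, and the $\xi$-dual basis of $\fv_+$ acts by $\partial_1,\dots,\partial_m$. In $\omega_\xi$, the algebra $\fl$ acts by symmetrized quadratic expressions in these operators. In particular,
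\begin{equation}\label{eq:dil}
\la v,U_\xi(a_t)w\ra=e^{-mt/2}\int_{\R^m}\la v(x),U'_\xi(a_t)w(e^{-t}x)\ra\,dx.
\end{equation}
By Cramer's rule, the operators $x_i$, $\partial_i$, $\dd\omega_\xi(y)$ and $\dd U'_\xi(y)$, $y\in\fl$, are given by elements of $\cR$ which do not depend on $\xi$.

\begin{definition}
We write $|v|$ for any finite sum $\sum_i\|R_iv\|$, where the $R_i\in\cR$ are independent of $\xi$, $t$ and $v$. We say that $D\in\cR$ \emph{decays at the rate $\beta$} in $U$ if, for every $\beta'<\beta$, there is an estimate
\[|\la v,U_\xi(a_t)Dw\ra|\le e^{-\beta't}|v||w|\]
for all $t\ge0$, almost all regular $\xi$, and all smooth vectors $v,w$ of $U_\xi$.
\end{definition}

\begin{lem}\label{lem:decay}
\begin{enumerate}
\item Let $l\in\{0,1,2\}$ and $D\in\cR$. If $Dw$ vanishes to order $l$ at $x=0$ for all smooth $w$, then $D$ decays at the rate $m/2+l$. In particular, $D=1$ decays at the rate $m/2$.
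\item Let $D'\in\cU(\fl_\C)$ and suppose that, for almost all regular $\xi$,
\[|\la v,U'_\xi(a_t)\dd U'_\xi(D')w\ra|\le c(1+t)e^{-\gamma t}\|v\|_k\|w\|_k\]
with $c$ and $k$ independent of $\xi$. Then $\dd U'_\xi(D')R$ decays at the rate $m/2+\gamma$ for every $R\in\cR$.
\end{enumerate}
\end{lem}
\begin{proof}
By Sobolev's inequality, $\int(1+|x|^2)\|v(x)\|_k\,dx$ and $\sup_x\|\partial^\alpha v(x)\|_k$ are bounded by expressions $|v|$. Here $\|\cdot\|_k$ refers to $U'_\xi$. Both claims now follow from \eqref{eq:dil}, in (a) by Taylor's formula.
\end{proof}

\begin{prop}\label{prop:obstr}
Let $\pi$ be of scalar type, let $X\in\oline C$, and suppose that $\varphi_\chi$ extends to a matrix coefficient of $U$. Let $D\in\cU(\fj_\C)$ decay at the rate $\beta$ in $U$. Let $\Delta\in S(\fz_\C)$ be homogeneous and vanish at all singular $\xi\in\fz^*$. If $\dd\pi((D\Delta^l)^\dagger)v_0\ne0$ for all $l\geq 1$, then $\kappa\ge\beta$.
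\end{prop}
\begin{proof}
Let $\beta'<\beta$, and choose $l_0$ such that $M^{l_0}$ clears the denominators in the product $|v||w|$ of the corresponding estimate. By \L ojasiewicz's inequality on the unit sphere \cite[Cor.~2.6.7]{BCR98} and homogeneity, there are $l,l_1,c$ with $|\Delta(\xi)|^l\le c(1+|\xi|^2)^{l_1}|M(\xi)|^{l_0}$ on $\fz^*$. So there are finitely many $D_i,D_i'\in\cU(\fj_\C)$ such that, for smooth vectors $v,w$ of $U$,
\[|\la v_\xi,U_\xi(a_t)D\Delta^lw_\xi\ra|\le e^{-\beta't}\sum_i\|(D_iv)_\xi\|\,\|(D'_iw)_\xi\|\]
for almost all regular $\xi$. For singular $\xi$, the left hand side is zero. Integration over $\xi$ and the Cauchy--Schwarz inequality yield $\la v,U(a_t)\dd U(D\Delta^l)w\ra=O(e^{-\beta't})$. Hence $\kappa\ge\beta'$ by Lemma \ref{lem:test}.
\end{proof}

For the rest of this section, $\pi$ is of scalar type. We assume that $\lambda\ge\mu$ if $\g$ is complex, and we put $k:=k(\lambda)$.

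\begin{lem}\label{lem:Delta}
Suppose that $j\le k$, or that $\g$ is non-split and $j=k+1$. Then there is a homogeneous $\Delta\in S(\fz_\C)$ which vanishes at all singular $\xi\in\fz^*$ and satisfies $\dd\pi((\Delta^l)^\dagger)v_0\ne0$ for all $l$.
\end{lem}
\begin{proof}
For $j=0$, take $\Delta=1$. Otherwise let $i:=\min(j,k)$. Choose a homogeneous polynomial $\Delta$ on $\fz_\C^*$ which vanishes on the elements of rank $<i$, but not on all elements of rank $i$. If $\g$ is complex, we do this on the factor of $\fz^*_\C$ which belongs to $\lambda$. By Lemma \ref{lem:peirce}(b), a singular $\xi\in\fz^*$ has rank $\le j-1$, and rank $\le j-2$ in the non-split case. Thus $\Delta(\xi)=0$. The last claim follows from Theorem \ref{thm:FK}.
\end{proof}

\begin{prop}\label{prop:ineq}
Suppose that $\pi$ has a euclidean realization and that $C=C_{\max}$ or $b=0$. Let $j$ be the rank of a tripotent as in Lemma {\rm\ref{lem:Delta}}. Then
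\begin{equation}\label{eq:ineq}
(r-j)\Big(\ell-\frac{jd}2\Big)+\frac b2\Big(\frac{r\ell}{\lambda_0}-j\Big)\ge0.
\end{equation}
\end{prop}
\begin{proof}
By Proposition \ref{prop:crit}, $\varphi_\chi$ extends to a matrix coefficient of some $U$, which we may take to be cyclic and hence separable. Proposition \ref{prop:obstr} with $\fl=\R X$ and $D=1$ gives $\kappa\ge m/2$, and this is \eqref{eq:ineq}.
\end{proof}

\subsection{Two refinements in the tube case}

Let $b=0$ and let $\g$ be in row 3 or complex. We take $j=r-1$, so that $X=H_c$ for a tripotent $c$ of rank one orthogonal to $e$. Let $\fl$ be the span of $c,H_c,\vartheta c$ over $\R$, respectively over $\C$. It is isomorphic to $\fsl_2(\R)$, respectively $\fsl_2(\C)$, and $X$ corresponds to $\operatorname{diag}(1,-1)$. It centralizes $H_e$. It also centralizes $\fz$, because $c$ and $H_c$ do. As an $\fl$-module, $\fv_+\oplus\fv_-$ is a multiple of the standard representation. We have $\kappa=\epsilon\ell$ and $m=\epsilon(r-1)d$.

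The first refinement is related to the theorem of Howe and Vogan on the non-existence of minimal representations for odd orthogonal groups \cite{Vo81}.

\begin{prop}\label{prop:odd}
Let $\g=\so(p+1,q+1)$ with $p,q\ge2$ and $p+q$ odd. If $\lambda>0$ and $\pi_\lambda$ has a euclidean realization, then $\lambda\ge\lambda_0-\frac12$.
\end{prop}
\begin{proof}
The kernel $\Gamma$ of $G\to\SO_0(p+1,q+1)$ is finite and central. It lies in $K_0$, because $\pi_1(\SO(p)\times\SO(q))\to\pi_1(\SO(p+1)\times\SO(q+1))$ is surjective. As $\chi$ is trivial on $K_0$, the function $\varphi_\chi$ is $\Gamma$-invariant. By averaging an extension over $\Gamma$, we see that $\varphi_\chi$ extends to a matrix coefficient of a representation $U$ which is trivial on $\Gamma$.

Let $z$ generate the kernel of $L\to\SL_2(\R)$. Its image in $G$ lies in $\Gamma$, so that $U_\xi(z)=1$. The restriction of $\omega_\xi$ to $L$ is a tensor product of $m=p+q-2$ oscillator representations or their duals. Hence $\omega_\xi(z)=(-1)^m=-1$ and $U'_\xi(z)=-1$. By Lemmas \ref{lem:sl2}(a) and \ref{lem:decay}(b), $D=1$ decays at the rate $(m+1)/2=\lambda_0-\frac12$. Now apply Lemma \ref{lem:Delta} and Proposition \ref{prop:obstr}.
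\end{proof}

\begin{prop}\label{prop:cplx}
Let $\g$ be complex with $b=0$, and let $\lambda>\mu$. If $\pi_{\lambda,\mu}$ has a euclidean realization, then $\lambda+\mu\ge2\lambda_0$.
\end{prop}
\begin{proof}
If $k<r$, then $\ell<kd/2$, which contradicts \eqref{eq:ineq} for $j=k$. So $k=r$, and Lemma \ref{lem:Delta} provides a polynomial $\Delta$ for $j=r-1$. Note that $\kappa=\lambda+\mu$ and $m/2=2\lambda_0-2$.

Let $Y\in\fl\cap\fh$ be the product of $X$ with the imaginary unit of $\g$. It commutes with $\fz$ and acts on $v_0$ by $\pm i(\lambda-\mu)$. In $\cR$, we have $Y=\cY+Y'$, where the commuting elements $\cY$ and $Y'$ act by $\dd\omega_\xi(Y)$ and $\dd U'_\xi(Y)$. Since $\ad Y$ is a complex structure on $\fv_-$, we have
\[\cY=\sum_{i,l}c_{il}\,x_i\partial_l\quad\text{with}\quad(c_{il})^2=-1.\]
So $\cY w$ vanishes at $0$. Further, $\cY^3+\cY$ preserves degrees and annihilates the polynomials of degree $\le1$, so that $(\cY^3+\cY)w$ vanishes to second order. Lemmas \ref{lem:decay} and \ref{lem:sl2}(b) now show that, in every $U$,
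\begin{enumerate}[label={\rm(\roman*)}]
\item $Y'R$ decays at the rate $2\lambda_0$ for all $R\in\cR$,
\item $Y=\cY+Y'$ decays at the rate $2\lambda_0-1$,
\item $Y^3+Y\in\cY^3+\cY+Y'\cR$ decays at the rate $2\lambda_0$.
\end{enumerate}
If $\lambda-\mu\ge2$, then $Y^3+Y$ acts on $v_0$ by a non-zero scalar, and the claim follows from (iii) and Proposition \ref{prop:obstr}.

Let $\lambda-\mu=1$. In the same way, (ii) gives $2\mu+1\ge2\lambda_0-1$, that is, $\mu\ge(r-1)d/2$. So $k(\mu)\ge r-1$. As $M(\vartheta e)\ne0$, Theorem \ref{thm:FK} shows that $\dd\pi((M^l)^\dagger)v_0\ne0$ for all $l$. By Cramer's rule,
\[D:=Y'M=YM-\sum_iy_iD_i\quad\text{with } y_i\in\fv_-,\ D_i\in\cU(\fu_\C).\]
In particular, $D\in\cU(\fj_\C)$. The elements $y_i^\dagger\in[\g_0,\g_0]$ annihilate $v_0$. Therefore
\[\dd\pi((DM^l)^\dagger)v_0=\pm i\,\dd\pi((M^{l+1})^\dagger)v_0\ne0.\]
By (i), Proposition \ref{prop:obstr} with $M$ in place of $\Delta$ gives $\lambda+\mu\ge2\lambda_0$.
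\end{proof}

\section{The classification}\label{sec:class}

\begin{thm}[Realization Theorem]\label{thm:main}
Let $G$ be a 1-connected simple Lie group with a non-compactly causal involution and let $S=H\exp(C)$, where $C=C_{\max}$, or where $b=0$ and $C$ is arbitrary.
\begin{enumerate}
\item If $\g$ is not complex, then the set of those $\lambda\in\cW$ for which $\pi_\lambda$ has a euclidean realization is
\[\begin{array}{ll}
\cW&\text{in rows $1$ and $2$, and in row $3$ for $p+q$ even},\\[1mm]
\{0\}\cup[\lambda_0-\frac12,\infty)&\text{in row $3$ for $p+q$ odd},\\[1mm]
\cW\setminus\{k\frac d2:k\text{ odd},\ k\le r-3\}&\text{in row $4$},\\[1mm]
\{0\}\cup[\lambda_0,\infty)&\text{in rows $5$ and $6$},\\[1mm]
\{0,\frac d2,\dots,(r-1)\frac d2\}\cup[\lambda_0,\infty)&\text{in row $7$}.
\end{array}\]
\item If $\g$ is complex, then $\pi_{\lambda,\mu}$ has a euclidean realization if and only if one of the following holds:
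\begin{enumerate}[label={\rm(\roman*)}]
\item $\lambda+\mu\ge2\lambda_0$ or $\lambda=\mu=0$;
\item $\lambda=\mu$ and $b=0$;
\item $\lambda=\mu\le(r-1)d/2$, and $\g$ is $\so_{4r+2}(\C)$ with $r\ge2$ or $\fe_6(\C)$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
We first show that the listed representations have realizations. This is clear for $\ell=0$, where $\pi$ is trivial. It follows from Corollary \ref{cor:large} for $\ell\ge\lambda_0$, and from Proposition \ref{prop:cayley} in row 1. By Proposition \ref{prop:small}, all parameters in Theorem \ref{thm:known} are realized. Each remaining parameter is an integer multiple of one of these or an endpoint of one of the intervals in Theorem \ref{thm:known}. So it is realized by Corollary \ref{cor:closed}.

Conversely, suppose that $\pi$ is non-trivial and has a realization. As before, let $\lambda\ge\mu$ and $k=k(\lambda)\ge1$.

Let $b=0$. Row 3 with $p+q$ odd is settled by Proposition \ref{prop:odd}, and the complex case by Proposition \ref{prop:cplx}. In row 4, a parameter $\lambda=kd/2$ with odd $k\le r-3$ violates \eqref{eq:ineq} for $j=k+1$. Nothing is excluded in the other tube cases.

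Let $b>0$. If $k=r$, then \eqref{eq:ineq} for $j=r$ gives $\ell\ge\lambda_0$. Suppose that $k<r$. Put $j:=k+1$ if $\g$ is non-split and $k$ is odd, and $j:=k$ otherwise. The list of structure constants shows that $d\le b+2$, that is, $rd\le2\lambda_0$, with equality only for $\so^*(4r+2)$ and $\fe_{6(-14)}$. Hence
\[\ell\le\frac{kd}2\le\frac{jd}2\le\frac{j\lambda_0}r.\]
Both summands in \eqref{eq:ineq} are therefore $\le0$. So the second one vanishes, and all three inequalities are equalities. The first gives $\lambda=\mu$ in the complex case. The third excludes $\fsl_{p+q}(\R)$, $\fsl_{p+q}(\C)$ and $\fsl_{p+q}(\HH)$. The second excludes $\fe_{6(-26)}$, where $k=1$ and $j=2$. What remains are the discrete parameters of row 7 and case (iii) of (b).
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
Let $\g=\fsl_{p+q}(\R)$ with $p\le q$. Then $\Omega$ is the set of $p$-planes on which a form of signature $(p,q)$ is positive definite, and $\varphi_\chi(s)=\det(s_{11})^{-\lambda}$, where $s_{11}$ is the upper left $p\times p$ block. This function is positive definite on the $*$-semigroup $S$ for $\lambda\in\{0,1,\dots,p-1\}\cup(p-1,\infty)$. If $p=q$, it always extends to a matrix coefficient of a unitary representation of $G$. If $p<q$, $C=C_{\max}$ and $\lambda\ne0$, it does so if and only if $\lambda\ge(p+q)/2$. Already for $\g^c=\su(1,2)$, the whole interval $0<\lambda<3/2$ is lost.
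\end{example}

\begin{example}
The minimal representation of the conformal algebra $\so(2,n)$, which describes the free massless scalar field, has $\lambda=n/2-1$. It can be reached from $\so(p+1,q+1)$ with $p+q=n$ and $p\le q$ if and only if $p\le1$ or $n$ is even. Similarly, the even oscillator representation of $\fsp_{4p}(\R)$, where $\lambda=1/2$, has a realization for $\g=\fsp_{4p}(\R)$, but none for $\g=\fsp(p,p)$ if $p\ge2$.
\end{example}

\begin{example}
Let $\g$ be complex and $C=C_{\max}$. The representations $\pi_{\lambda,0}$ are the holomorphic representations of scalar type of the complex Olshanski semigroup $S$. Here $\lambda$ and $2\lambda_0$ are integers, and for $\lambda\ne0$ a realization exists if and only if $\lambda>2\lambda_0-1$. This is Harish-Chandra's condition for the corresponding representation of $H$ to be square integrable.
\end{example}

\appendix
\section{Decay of matrix coefficients}

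\begin{thm}[\cite{CHH88}]\label{thm:CHH}
Let $G$ be a connected semisimple Lie group with finite center. A unitary representation is tempered if the matrix coefficients of a dense set of vectors lie in $L^{2+\varepsilon}(G)$ for all $\varepsilon>0$. There are constants $c,k$ such that all smooth vectors $v,w$ of all tempered representations $U$ satisfy
\[|\la v,U(g)w\ra|\le c\,\Xi(g)\|v\|_k\|w\|_k,\]
where $\Xi$ is Harish-Chandra's function.
\end{thm}

In \cite{CHH88}, the estimate is stated for $K$-finite vectors, and the above form follows by summation over the $K$-types. For dominant $X$, the function $e^{t\rho(X)}\Xi(\exp tX)$ grows at most polynomially in $t\geq 0$. For $X=\operatorname{diag}(1,-1)$ and $a_t=\exp(tX)$, we have $\Xi(a_t)\le c(1+t)e^{-t}$ in $\SL_2(\R)$ and $\Xi(a_t)\le c(1+t)e^{-2t}$ in $\SL_2(\C)$.

\begin{lem}\label{lem:sl2}
There are constants $c,k$ such that the following holds for $t\ge0$ and all smooth vectors $v,w$.
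\begin{enumerate}
\item Let $U$ be a unitary representation of $\widetilde{\SL}_2(\R)$ in which a generator of the kernel of the covering of $\SL_2(\R)$ acts by $-1$. Then $|\la v,U(a_t)w\ra|\le c(1+t)e^{-t/2}\|v\|_k\|w\|_k$.
\item Let $U$ be a unitary representation of $\SL_2(\C)$ and $Y=\operatorname{diag}(i,-i)$. Then
\[|\la v,U(a_t)\dd U(Y)w\ra|\le c(1+t)e^{-2t}\|v\|_k\|w\|_k.\]
\end{enumerate}
\end{lem}
\begin{proof}
By disintegration and the Cauchy--Schwarz inequality, we may assume that $U$ is irreducible.

(a) By \cite{Pu64}, $U$ belongs to the unitary principal series, or to the complementary series with leading exponent $e^{-(1-\sigma)t}$, $0<\sigma<\frac12$, or it has an extremal weight of absolute value $\ge\frac12$. So its $K$-finite matrix coefficients are $O(e^{-t/2})$ and lie in $L^{4+\varepsilon}$ of the double cover. Hence $U\otimes U$ is a tempered representation of $\SL_2(\R)$. Apply Theorem \ref{thm:CHH} to $v\otimes v$ and $w\otimes w$.

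(b) If $U$ is tempered, we use Theorem \ref{thm:CHH}. Otherwise $U$ is trivial or belongs to the complementary series. Let $(E_i,H_i,F_i)$, $i=1,2$, be the standard bases of the two simple ideals of the complexified Lie algebra, so that $X=H_1+H_2$ and $Y=i(H_1-H_2)$. The two Casimir elements $H_i^2+2H_i+4F_iE_i$ act in $U$ by the same scalar. Thus
\[\dd U\big((X+2)Y\big)=-4i\,\dd U(F_1E_1-F_2E_2).\]
Since $U(a_t)\dd U(F_i)=e^{-2t}\dd U(F_i)U(a_t)$, the function $f(t):=\la v,U(a_t)\dd U(Y)w\ra$ satisfies $|f'(t)+2f(t)|\le c\,e^{-2t}\|v\|_1\|w\|_1$. Integrating $(e^{2t}f)'$ gives the claim.
\end{proof}

\end{document}
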